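# A short proof of the Armon–Halverson transition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armon and Halverson expanded Young's natural basis of a skew representation of the symmetric group in the seminormal basis. The coefficients are sums over weighted subpaths, and they form a matrix that is triangular in Bruhat order. We prove their theorem in about a dozen lines, directly from the definitions. We do so by extending it to all fillings of the shape, standard or not. This removes the need for the weak order, the Björner–Wachs interval theorem, reduced words and the subword property.

## 1. The theorem

### Definitions

Fix a skew shape $\lambda/\mu$ with $n$ boxes. A *filling* puts $1,\dots,n$ in the boxes bijectively. It is *standard* if its rows and columns increase. The group $\mathfrak S_n$ acts on fillings by permuting entries, and $s_i=(i\ \,i{+}1)$.

We *read* the boxes down the columns, taking the columns from left to right. Let $C$ be the standard filling that reads $1,2,\dots,n$. For a filling $T$, define $w_T\in\mathfrak S_n$ by $w_TC=T$. Reading $T$ gives the one-line notation of $w_T$.

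**Bruhat order.** Write $U\to U'$ if $U'$ arises from $U$ by exchanging two entries $x<y$ such that $x$ is read before $y$ in $U$. Write $U\le T$ if a possibly empty chain of arrows leads from $U$ to $T$.

This is the Bruhat order $w_U\le w_T$ used in [AH]. Indeed, such an exchange raises the number of inversions, which is the Coxeter length, by $1+2m$, where $m$ counts the entries between $x$ and $y$ in both value and position. So the arrows are exactly the transpositions that increase length.

**The two bases.** Let $c_i(S)$ be the content (column minus row) of the box of $S$ containing $i$. Young's seminormal representation has a basis $v_S$ indexed by the standard fillings, with
$$
s_iv_S=a_i(S)\,v_S+\bigl(1+a_i(S)\bigr)\,v_{s_iS},
\qquad a_i(S)=\frac1{c_{i+1}(S)-c_i(S)}. \tag{1}
$$
Here $v_U=0$ when $U$ is not standard. As in [AH], this classical representation is the setting of the theorem. For completeness, the appendix checks that (1) defines a representation.

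Following [R, AH], define for every filling $T$
$$
\mathbf n_T=w_Tv_C=\sum_{S\text{ standard}}A_{S,T}\,v_S .
$$
The vectors $\mathbf n_T$ with $T$ standard form Young's natural basis.

**Subpaths.** A *word for $T$* is any sequence $\pi=(i_1,\dots,i_k)$ with $w_T=s_{i_k}\cdots s_{i_1}$. A *subpath* of $\pi$ is a sequence $C=S_0,S_1,\dots,S_k$ of standard fillings in which step $j$ is either

- a *wait*, $S_j=S_{j-1}$, of weight $a_{i_j}(S_{j-1})$, or
- a *move*, $S_j=s_{i_j}S_{j-1}$, of weight $1+a_{i_j}(S_{j-1})$.

The weight of a subpath is the product of the weights of its steps.

> **Theorem.** Let $T$ be any filling of $\lambda/\mu$, and let $S$ be a standard filling.
>
> **(a)** For every word $\pi$ for $T$, the coefficient $A_{S,T}$ is the sum of the weights of the subpaths of $\pi$ that end at $S$.
>
> **(b)** $A_{S,T}=0$ unless $S\le T$.

A path from $C$ to $T$ in the weak Bruhat graph of [AH] is a word for $T$ for which all the fillings $s_{i_j}\cdots s_{i_1}C$ are standard. That case of the Theorem is exactly the main theorem of Armon and Halverson [AH, Theorem 4.7].

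### Previous work

The theorem for paths is due to Armon and Halverson. They build on Ram [R, §5], who derived the natural basis from the seminormal one and showed that the two are triangularly related. Stern [S, Proposition 3.7] proves a triangularity statement for partition shapes by passing to subwords. Ryom-Hansen [RH] and Fang, Lim and Tan [FLT] study the expansion in the opposite direction.

The only earlier proof of the full theorem that I know is the one in [AH]. It has three ingredients:

1. An induction along the path, which derives a two-case recursion for the coefficients and matches it with a decomposition of subpaths.
2. The Björner–Wachs theorem that the standard fillings form an interval in weak order [BW, Theorem 7.2]. This supplies a path whose word is reduced.
3. The subword property of Bruhat order [BB, Theorem 2.2.2], which rests on the strong exchange property.

### What is new

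The proof below replaces the first ingredient by one displayed identity and uses neither of the other two. It quotes no theorem, and it covers nonstandard $T$ and arbitrary words. Part (b) is proved without examining subpaths, by exhibiting an invariant subspace.

The gain is in length and prerequisites, and the two tools are old. The first is matrix multiplication, which the induction in [AH] carries out one factor at a time. The second, statement (2) below, is a case of the lifting property of Bruhat order [D]. In [BB, Proposition 2.2.7] that property is deduced from the subword property. Here it is read off from the definition of an arrow.

## 2. Proof

**(a)** Let $M_i$ be the matrix of $s_i$ in the seminormal basis. Then $A_{S,T}$ is the $(S,C)$ entry of $M_{i_k}\cdots M_{i_1}$, so
$$
A_{S,T}=\sum_{C=S_0,\,S_1,\,\dots,\,S_k=S}\ \prod_{j=1}^k M_{i_j}(S_j,S_{j-1}),
$$
summed over sequences of standard fillings. By (1), a subpath contributes its weight and every other sequence contributes $0$.

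**(b)** We use induction on the number of inversions of $T$. The case $T=C$ is clear. Otherwise some $i+1$ is read before $i$ in $T$, so $s_iT\to T$. We claim that for all fillings $U$,
$$
U\le T\quad\Longrightarrow\quad s_iU\le T. \tag{2}
$$
This holds for $U=T$, and it passes backwards along arrows. For suppose that $U\to U'\le T$ and $s_iU'\le T$, where the arrow exchanges $x<y$. If $(x,y)=(i,i+1)$, then $s_iU=U'\le T$. If not, then $s_i(x)<s_i(y)$, so $s_iU\to s_iU'\le T$.

By (1) and (2), the span of $\{v_S:S\le T\}$ is stable under $s_i$. It contains $\mathbf n_{s_iT}$ by induction, so it contains $s_i\mathbf n_{s_iT}=\mathbf n_T$. ∎

## 3. Complements

Nothing in this section is used in the proof above.

### Paths, diagonal entries and the basis property

Let $T\ne C$ be standard, and choose $i$ with $T'=s_iT\to T$. Each row and column of $T$ is read in increasing order, so $i$ and $i+1$ share no row or column. Hence $T'$ is standard. Repeating this step shows that a path from $C$ to $T$ exists.

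By (b), $A_{T,T'}=0$. The identity $\mathbf n_T=s_i\mathbf n_{T'}$ therefore gives $A_{T,T}=(1+a_i(T'))A_{T',T'}$. The pairs of boxes inverted in $T$ are those inverted in $T'$, together with the pair holding $i$ and $i+1$. So
$$
A_{T,T}=\prod_{\substack{x<y\\ y\text{ read before }x\text{ in }T}}\Bigl(1+\frac1{c_x(T)-c_y(T)}\Bigr),
$$
which is [AH, Proposition 4.15]. In each factor, standardness forces $x$ to lie strictly northeast of $y$, so the factor is positive. With (b), this also reproves that the $\mathbf n_T$ with $T$ standard form a basis.

### Hecke algebras

In the affine and cyclotomic Hecke algebra modules of [AH, §§5–6], the generators $H_i$ satisfy $H_i^{-1}=H_i-(q-q^{-1})$. They act by
$$
H_iv_S=\tilde a_i(S)\,v_S+\bigl(q^{-1}+\tilde a_i(S)\bigr)v_{s_iS},
\qquad
\tilde a_i(S)=\frac{q-q^{-1}}{1-q^{2(c_i(S)-c_{i+1}(S))}},
$$
where $c$ is now the content function of the placed shape. The natural vectors are $\mathbf n_T=H_{w_T}v_C$, so $\mathbf n_{s_iU}=H_i\mathbf n_U$ whenever $U\to s_iU$.

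The proof of (b) uses this identity but never the values of the coefficients, so it applies unchanged.

For (a), take $H_i$ at each step of $\pi$ that raises the length, and $H_i^{-1}$ at each step that lowers it. The product of these operators sends $v_C$ to $\mathbf n_T$. Multiplying the matrices gives (a) with the following weights:

- A move has weight $q^{-1}+\tilde a_i$.
- A wait has weight $\tilde a_i$ at a raising step of $\pi$, and $\tilde a_i-(q-q^{-1})$ at a lowering step.

Minimal paths have no lowering steps, and for them this is [AH, Theorems 5.7 and 6.7]. The arXiv version states those two theorems for arbitrary paths without the correction at lowering steps, but the correction is needed. For the shape $(2,1)$ and the path $C,\,s_2C,\,C$, the uncorrected weights give $1+(q-q^{-1})\tilde a_2(C)$, whereas $A_{C,C}=1$.

### A proof of (b) without induction

Let $h_U(p,m)$ count the entries $\le m$ in the first $p$ boxes read in $U$. Ehresmann's criterion [BB, Theorem 2.1.5] says that $S\le T$ if and only if $h_S(p,m)\ge h_T(p,m)$ for all $p,m$. If one takes this as the definition of Bruhat order, then (b) follows by factoring $w_T$ into three permutations.

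Fix $p,m$ and put $r=h_T(p,m)$. Let $G_t$ be the stabilizer of the set $[t]=\{1,\dots,t\}$, and let $V(t,e)$ be the span of the $v_S$ with $h_S(p,t)\ge e$. The group $G_t$ is generated by the $s_i$ with $i\ne t$, so it preserves $V(t,e)$ by (1). Since $r\le p$ and $r\le m$,
$$
v_C\in V(p,p)\subseteq V(r,r)\subseteq V(m,r).
$$
The set $E=[p]\cap w_T^{-1}[m]$ has $r$ elements. Choose $\beta\in G_p$ with $\beta E=[r]$, and $\alpha\in G_m$ with $\alpha[r]=w_TE$. Then $\delta=\alpha^{-1}w_T\beta^{-1}$ lies in $G_r$, so $\mathbf n_T=\alpha\delta\beta\,v_C\in V(m,r)$. This is (b).

## Appendix: formula (1) defines a representation

This fact is classical, and [AH] leaves it as a direct calculation. The check below uses the relations of the degenerate affine Hecke algebra, in the spirit of [OV].

If one box of a skew shape is weakly northwest of another, the shape contains the rectangle they span. Hence two entries on one diagonal of a standard filling $S$ differ by at least $3$. So $a_i(S)$ is defined, and any three consecutive entries have distinct contents. Also, $s_iS$ is nonstandard exactly when $i$ and $i+1$ share a row or column. They are then adjacent, and $a_i(S)=\pm1$.

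**Squares.** If $s_iS$ is nonstandard, then $M_iv_S=\pm v_S$. Otherwise $M_i$ acts on $v_S,v_{s_iS}$ by
$$
\begin{pmatrix}a&1-a\\1+a&-a\end{pmatrix},\qquad a=a_i(S).
$$
In both cases the square is the identity.

**Commutation.** Let $|i-j|>1$. Exchanging $j$ and $j+1$ changes neither $a_i$ nor whether $i$ and $i+1$ share a row or column, and likewise with $i$ and $j$ interchanged. Hence $M_iM_j=M_jM_i$.

**Braid relation.** Put $P=M_i$ and $Q=M_{i+1}$. Let $X,Y,Z$ multiply $v_S$ by $c_i(S),c_{i+1}(S),c_{i+2}(S)$ respectively. Formula (1) gives
$$
YP=PX+1,\qquad ZQ=QY+1,\qquad ZP=PZ,\qquad XQ=QX,
$$
and also these identities with every product reversed. Therefore
$$
Z\,PQP=PQP\,X+PQ+1,\qquad Z\,QPQ=QPQ\,X+PQ+1 .
$$
So $R=PQP-QPQ$ satisfies $ZR=RX$. Reversing products gives $RZ=XR$.

Suppose that $v_U$ occurs in $Rv_S$ with nonzero coefficient. Then $c_{i+2}(U)=c_i(S)$ and $c_i(U)=c_{i+2}(S)$. Since $U$ differs from $S$ only by a rearrangement of $i,i+1,i+2$, it follows that $U=(i\ \,i{+}2)S$.

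Both $S$ and $U$ are standard, so no two of the three boxes share a row or column. All six rearrangements are therefore standard. In either $PQP$ or $QPQ$, the only way to reach $U$ from $S$ is by three moves, which exchange each pair of the three boxes once. Both coefficients of $v_U$ thus equal
$$
\prod_{i\le x<y\le i+2}\Bigl(1+\frac1{c_y(S)-c_x(S)}\Bigr),
$$
and they cancel in $R$. This contradiction shows that $R=0$. ∎
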